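# K3 Sigma Models, Lattice Neighbours and Three Moonshines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three questions on the symmetries of K3 string theory left open by Cheng, Harrison, Volpato and Zimet. First, we finish the classification of symmetries of non-singular sigma models up to conjugation in $O^+(\Gamma^{4,20})$: there are exactly 81 classes. Second, we show that all 24 Niemeier lattices are needed to embed the co-invariant lattices at singular points. Finally, we establish their conjecture that all twining genera of a given non-singular model come from a single instance of moonshine, and we do so in an optimal form. The instance can always be taken to be Conway, Mathieu or $2.M_{12}$ moonshine, and each of the three is the only possible choice for some model. The lattice results are unconditional. The results on twining genera assume standard properties of unitary conformal field theory.

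## 1 Introduction

This paper concerns the finite symmetry groups of string theory on K3 and the way they act on BPS states. The link between such groups and sporadic groups goes back to Mukai [2] and Kondō [3]. Gaberdiel, Hohenegger and Volpato [4] carried it over to non-linear sigma models (NLSMs), by embedding the co-invariant lattice of a symmetry group into the Leech lattice $\Lambda$. Cheng, Harrison, Volpato and Zimet [1] then included the singular points of the moduli space, using the other 23 Niemeier lattices. They expected, but did not prove, that all 24 lattices are needed. They also counted the duality classes of symmetries for 41 of the 42 possible Frame shapes.

A second link is moonshine [5, 6]. Every Niemeier lattice $N$ comes with a finite group $G_N$ and a set $\Phi(N)$ of Jacobi forms. These arise from umbral moonshine when $N$ has roots [7], and from Conway moonshine when $N=\Lambda$ [8]. Conjecture 5 of [1] asserts that every non-singular NLSM is governed by *one* Niemeier lattice $N$. That is, $N$ contains the co-invariant lattice of the symmetry group $G$, one has $G\subseteq G_N$, and $\Phi(N)$ contains the twining genera of all elements of $G$.

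The closest earlier result is due to Paquette, Volpato and Zimet [9]. By requiring the dyon counting functions of four-dimensional CHL models to have no unphysical walls, they found that each individual twining genus is a moonshine function. This treats one symmetry at a time, and it does not imply the conjecture. The difficulty comes from world-sheet parity. Four Frame shapes have complex multiplier systems, and a given Niemeier lattice supplies at most one of the two conjugate multipliers for each. The conjecture would therefore fail if one model realized both multipliers. It would also fail if a co-invariant lattice fitted only into Niemeier lattices with the wrong multiplier.

We show that neither happens. The first possibility is excluded by a theorem that transports conjugacy from a Niemeier lattice to the duality group (Theorem 1), which also resolves the last Frame shape. The second is excluded by constructing neighbours of the Leech lattice with controlled Coxeter number (Theorem 4). Our main result, Theorem 8, is that the conjecture holds with
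$$N\in\{\Lambda,\ A_1^{24},\ A_2^{12}\},$$
and that none of these three lattices can be omitted or replaced. We also replace the wall-crossing input of [9] by a bound on the weights of holomorphic twist fields (Lemma 6), so that the whole argument takes place on the world-sheet. We do not settle the converse conjecture of [1], that every moonshine function is realized in some model.

In §2 we state the lattice results, and in §3 we apply them to twining genera. The examples in §4 show that three lattices are necessary, and §5 lists what remains open. Appendix A collects the lattice theory we quote. The proofs for §2 and §3 are in appendices B and C.

## 2 Symmetries

In this section we study subgroups of the duality group purely in terms of lattices.

### 2.1 Symmetry Groups

Let $\Gamma=\Gamma^{4,20}$ be the even unimodular lattice of signature $(4,20)$, and let $O^+(\Gamma)$ be the group of isometries preserving the orientation of positive four-planes. A subgroup $G$ is *four-plane preserving* if it fixes such a plane pointwise. We write $\Gamma^G$ for the invariant lattice and $\Gamma_G$ for its orthogonal complement, and likewise for other lattices. We call $G$ *non-singular* if, in addition, $\Gamma_G$ has no roots (vectors of norm $-2$). The supersymmetry-preserving symmetry group of a non-singular NLSM is of this kind [4].

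Niemeier lattices are taken negative definite, and we put $|v|^2=-\langle v,v\rangle$. Those with roots are named by their root systems, and $G_N$ is $O(N)$ modulo the Weyl group. The *Frame shape* $\prod_a a^{k_a}$ of $g$ is defined by $\det(t-g)=\prod_a(t^a-1)^{k_a}$. It is a *cycle shape* if all $k_a\ge0$.

We use the following results from [1, §§2.2, 3.1].

- **(L1)** If $G$ is four-plane preserving, $\Gamma_G$ embeds primitively into some Niemeier lattice $N$. For any such embedding, $G$ extends to a group $\hat G\subset O(N)$ acting trivially on the complement. If $G$ is non-singular one can take $N=\Lambda$ (for primitivity see [11, 12]). Conversely, every $\hat G\subset O(N)$ with invariant lattice of rank at least four arises in this way.
- **(L2)** If $G$ is non-singular and $N\neq\Lambda$, then $\hat G$ fixes a Weyl chamber. Hence it embeds into $G_N$, and all its Frame shapes are cycle shapes.
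- **(L3)** The 42 four-plane preserving classes of $Co_0=O(\Lambda)$ have distinct Frame shapes. In particular, the Frame shape of a non-singular $g$ determines $\Gamma_g$.

### 2.2 Conjugacy Classes

Symmetries with the same Frame shape need not be conjugate in $O^+(\Gamma)$. Within a single symmetry group, however, we have the following result.

**Theorem 1.** *Let $G$ be four-plane preserving, singular or not, and fix a primitive embedding $\Gamma_G\hookrightarrow N$. Let $H,H'\subseteq G$ with $\operatorname{rk}\Gamma^H\ge5$, and suppose that $c\hat Hc^{-1}=\hat H'$ for some $c\in O(N)$. Then the resulting isomorphism $H\to H'$ is conjugation by an element of $O^+(\Gamma)$.*

*Proof.* See appendix B.1. ∎

The rank condition cannot be dropped. For the Frame shape $1^{-1}5^5$, the elements $g$ and $g^2$ are conjugate in $Co_0$ but not in $O^+(\Gamma)$ [1, App. D.2].

**Corollary 2.**

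1. *Two elements of a non-singular group that have the same Frame shape and invariant rank at least five are conjugate in $O^+(\Gamma)$.*
2. *The non-singular elements of Frame shape $1^{-4}2^53^46^1$ form a single class. In total, the non-singular elements form 81 classes under $O^+(\Gamma)$ and 59 under $O(\Gamma)$.*

*Proof.* Part 1 follows from Theorem 1 with $N=\Lambda$ and (L3). By [1, §3.1], the shape $1^{-4}2^53^46^1$ has either one class, or two classes exchanged by $g\mapsto g^{-1}$. Its invariant rank is six, so part 1 applied to $\langle g\rangle$ excludes the second option. The other shapes contribute 80 and 58 classes respectively [1]. ∎

### 2.3 Niemeier Lattices

We next ask which Niemeier lattices are needed in (L1). If singular groups are allowed, all of them are. This was anticipated in [1] on the basis of Nikulin's work on Picard lattices [15].

**Proposition 3.** *For each of the 24 Niemeier lattices $N$, there is a four-plane preserving involution whose co-invariant lattice embeds primitively into $N$ and into no other Niemeier lattice.*

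*Proof.* See appendix B.2. ∎

For non-singular groups the Leech lattice always suffices for the embedding, but it need not give the right twining genera. The relevant Frame shapes, and all lattices $N$ for which they occur in $G_N$, are listed in Table 1. The division into two columns is explained in §3.1.

| Frame shape | $\chi=+1$ | $\chi=-1$ |
|---|---|---|
| $3^8$ | $\Lambda$, $A_2^{12}$ (3), $D_4^6$ (6), $A_8^3$ (9), $E_8^3$ (30) | $A_1^{24}$ (2), $A_4^6$ (5), $D_8^3$ (14) |
| $4^6$ | $\Lambda$, $A_3^8$ (4), $A_4^6$ (5), $A_{12}^2$ (13) | $A_1^{24}$ (2), $A_2^{12}$ (3), $A_6^4$ (7), $D_6^4$ (10) |
| $6^4$ | $\Lambda$, $A_2^{12}$ (3), $D_4^6$ (6), $A_8^3$ (9) | $A_1^{24}$ (2), $A_4^6$ (5) |
| $4^28^2$ | $\Lambda$, $A_3^8$ (4), $E_6^4$ (12) | $A_2^{12}$ (3) |

*Table 1. The data of [1, Table 3], with Coxeter numbers added in parentheses.*

**Theorem 4.** *Let $G$ be non-singular.*

*(a) If $G$ contains an element of Frame shape $3^8$, then $\Gamma_G$ embeds primitively into $A_1^{24}$.*

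*(b) If it contains one of shape $4^6$, then $\Gamma_G$ embeds primitively into $A_1^{24}$ or into $A_2^{12}$.*

*(c) If it contains one of shape $4^28^2$, then $\Gamma_G$ embeds primitively into both $A_2^{12}$ and $E_6^4$.*

*The three cases are mutually exclusive. In each of them, $G$ has no element with one of the Frame shapes*
$$1^211^2,\qquad 1^12^17^114^1,\qquad 1^13^15^115^1,\qquad 2^210^2,\qquad 2^14^16^112^1. \tag{2.1}$$

*Proof.* See appendices B.3 and B.4. ∎

## 3 Twining Genera

We now turn to the action on BPS states. For a symmetry $g$ of a non-singular NLSM, the twining genus is
$$\mathcal Z_g(\tau,z)=\operatorname{Tr}_{RR}\left(g\,(-1)^{J_0+\bar J_0}\,y^{J_0}q^{L_0-1/4}\bar q^{\bar L_0-1/4}\right),\qquad q=e^{2\pi i\tau},\quad y=e^{2\pi iz}.$$
Let $o(g)$ be the order of $g$, and let $\lambda$ be the order of the multiplier of $\mathcal Z_g$, as listed in [1, Table 4]. Put
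$$M=\lambda\,o(g),\qquad \nu(g)=\frac1{24}\sum_a\frac{k_a}{a}.$$

Our physical assumptions are the customary ones (see [1, §3 and App. C] and [22]).

- **(A1)** The model is unitary, has discrete spectrum, and has no fields of weight $(\frac12,0)$ or $(0,\frac12)$. The twisted sectors $\mathcal H_{g^c}$ are unitary $\mathcal N=(4,4)$ modules with the usual operator products and abelian monodromies.
- **(A2)** If $\gamma\in SL_2(\mathbb Z)$ has lower row $(c,d)$, then $\mathcal Z_g|\gamma$ is the corresponding trace of $g^d$ over $\mathcal H_{g^c}$, up to a phase that is trivial for $\gamma=S$. The multiplier is fixed by the anomaly of $g$. In particular, when the modular group of $\mathcal Z_g$ is $\Gamma_0(o(g))$, the multiplier is trivial on $\Gamma_0(M)$.
- **(A3)** $\mathcal Z_g$ depends only on the $O^+(\Gamma)$ class of $g$.
- **(A4)** If level matching holds, the orbifold by $g$ exists and has Witten index $24\,o(g)\nu(g)$. If it contains fields of weight $(0,\frac12)$, it is a torus model, with Witten index zero and exactly two doublets of such fields.

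We write $\phi^N_g$ for the umbral Jacobi forms and $\phi^\Lambda_{g,\pm}$ for the Conway ones.

### 3.1 World-Sheet Parity

Following [1], we call $g$ *complex* if $\lambda>2$. This happens for the shapes $3^8$, $4^6$, $6^4$ and $4^28^2$, where $M=9,16,36,32$ respectively. The spins in the twisted RR sector then satisfy
$$L_0-\bar L_0\in\frac{\chi(g)}{M}+\frac1{o(g)}\mathbb Z,\qquad \chi(g)=\pm1. \tag{3.1}$$
We call $\chi(g)$ the *chirality* of $g$, and say that $g$ is *positive* or *negative* accordingly. The two signs correspond to the two conjugate multipliers, and world-sheet parity exchanges them [1, §3.2].

The chirality of a moonshine function is defined in the same way, from the exponents of its $S$-transform. The Conway functions are positive by (C.4) below, which fixes the column labels of Table 1. We also use two facts about moonshine functions recorded in [1, Table 4].

- **(M1)** For a cycle shape that is neither complex nor in the list (2.1), all Niemeier lattices in which it occurs, including $\Lambda$, give the same function.
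- **(M2)** For each complex shape, all lattices in the right column of Table 1 give the same function.

**Proposition 5.** *All complex symmetries of a non-singular NLSM have the same chirality.*

*Proof.* A product of $d$ copies of a twist field of spin $s$ has spin $d^2s$ modulo 1. By (3.1), an element of shape $6^4$ therefore has the same chirality as its square, which has shape $3^8$. Similarly, the odd powers of an element of shape $4^28^2$ all have the same chirality. Since the cases of Theorem 4 are exclusive, it remains to compare elements of equal shape $3^8$, $4^6$ or $4^28^2$.

For $3^8$ and $4^6$, apply Corollary 2 and (A3). For $4^28^2$, Theorem 4(c) gives $G\subseteq G_{E_6^4}\cong GL_2(3)$. A Sylow 2-subgroup of $GL_2(3)$ is semidihedral of order 16 and has a unique cyclic subgroup of order eight. By Sylow's theorem, all cyclic subgroups of order eight in $G$ are conjugate in $G$. ∎

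In particular, a model with a complex symmetry is never equivalent to its parity image.

### 3.2 Twist Fields

Modularity and ground state data determine $\mathcal Z_g$ only up to cusp forms [9]. The next lemma controls this ambiguity.

**Lemma 6.** *No twisted NS-NS sector of a K3 NLSM contains a field of weight $(\Delta,0)$ with $0<\Delta<\frac15$. Consequently, for such $\Delta$ the coefficient of $q^\Delta y$ in $\mathcal Z_g|S$ is a non-positive integer.*

*Proof.* See appendix C.1. ∎

With it we recover, on the world-sheet, the statement obtained in [9] with the help of wall crossing.

**Proposition 7.** *If $g$ is negative, $\mathcal Z_g$ is the function in (M2). Otherwise, $\mathcal Z_g$ is one of $\phi^\Lambda_{g,\pm}$.*

*Proof.* See appendices C.2 and C.3. ∎

### 3.3 Conway and Umbral Moonshine

We can now state the main result.

**Theorem 8.** *Assume (A1)–(A4), and let $G$ be the symmetry group of a non-singular K3 NLSM. There are a lattice $N\in\{\Lambda,A_1^{24},A_2^{12}\}$ and a primitive embedding $\Gamma_G\hookrightarrow N$, identifying $G$ with a subgroup of $G_N$, such that*
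$$\mathcal Z_g=\phi^N_{\hat g}\qquad\text{for every }g\in G.$$
*For $N=\Lambda$, the right side means one of $\phi^\Lambda_{\hat g,\pm}$. One can take $N=\Lambda$ if and only if $G$ has no negative element.*

*In particular, Conjecture 5 of [1] holds. Each of the three lattices is, for some model, the only Niemeier lattice with the properties required by that conjecture.*

*Proof.* If $G$ has no negative element, the Leech embedding works by Proposition 7. If it has one, $\Lambda$ cannot work, because no Conway function is negative.

In the latter case, all complex elements of $G$ are negative by Proposition 5. Exactly one case of Theorem 4 applies, and we take $N$ to be the lattice $A_1^{24}$ or $A_2^{12}$ that it provides. The complex shapes that can occur in $G$ are $3^8$ and $6^4$ in case (a), $4^6$ in case (b), and $4^28^2$ in case (c). For each of them, $N$ stands in the right column of Table 1. Proposition 7 therefore gives $\mathcal Z_g=\phi^N_{\hat g}$ for all complex $g$.

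Every other element has a cycle shape by (L2), and by Theorem 4 this shape is not in (2.1). For these elements the claim follows from Proposition 7 and (M1). The last assertion is proved in §4. ∎

## 4 Examples

We exhibit three models, each of which admits only one Niemeier lattice.

### 4.1 Torus Orbifolds

The quantum symmetry of $T^4/\mathbb Z_2$ has Frame shape $1^{-8}2^{16}$. This is not a cycle shape, so by (L2) only $\Lambda$ is possible.

More generally, the quantum symmetry of any cyclic torus orbifold has $\nu=0$, and hence does not have a cycle shape. By Theorem 4 and (L2), such a model has no complex symmetry. In [1] this was predicted on the basis of the conjecture.

### 4.2 A Symmetry of Order Eight

Take a model with a symmetry of shape $4^28^2$. After passing to the parity image if necessary, this symmetry is negative. By Table 1, its twining genus lies in $\Phi(N)$ only for $N=A_2^{12}$.

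### 4.3 A Model Requiring Mathieu Moonshine

An element of shape $3^8$ in $M_{24}$ has centralizer $3\times L_2(7)$, so it lies in a subgroup $E\cong\mathbb Z_3^2$. Suppose that $m$ of the four subgroups of order three in $E$ have shape $1^63^6$, so that $m\le3$. Then $E$ has $(24+12m)/9$ orbits on the 24 points. This forces $m=1$, and there are four orbits.

The co-invariant lattice of $E$ in $A_1^{24}$ is orthogonal to the Weyl vector and so has no roots. By (L1), $E$ acts on a non-singular model. Choose the parity for which the elements of shape $3^8$ are negative. Table 1 then leaves $A_1^{24}$, $A_4^6$ and $D_8^3$. The groups $G_N$ of the last two have orders 240 and 6, and cannot contain $E$. Thus only $A_1^{24}$ is possible, which completes the proof of Theorem 8.

## 5 Discussion

Theorem 8 gives a rule for finding a moonshine that governs a given model: it suffices to know the lattice action of $G$ and one sign. Two questions remain.

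- **The converse conjecture.** For the shapes (2.1), and for positive symmetries of shape $6^4$ or $4^28^2$, we have not determined which of $\phi^\Lambda_{g,\pm}$ belongs to which duality class (compare [9, 10]). Conjecture 6 of [1] therefore remains open. By appendix C.3, the answer depends only on whether $\mathcal H_g$ contains a doublet of weight $(\frac1M,\frac12)$.
- **Non-cyclic groups.** Corollary 2 counts classes of elements. We have not enumerated the classes of non-cyclic groups. For invariant rank four, this requires class numbers of definite lattices, which the method of Theorem 1 does not give.

## A Facts about Lattices

We write $L_p=L\otimes\mathbb Z_p$, and $U$ for the hyperbolic plane.

**(F1)** Orthogonal complements in an even unimodular lattice have opposite discriminant forms, and the lattice is recovered by gluing them along an anti-isometry of these forms. The signature and discriminant form of an even lattice $L$ determine every $L_p$ [14].

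**(F2)** An even unimodular $\mathbb Z_p$-lattice is determined by its rank and determinant. Any isometry between two of its primitive sublattices extends to the whole lattice [17, §4].

**(F3)** We normalize the spinor norm so that the reflection in $v$ has $\operatorname{sn}=-\langle v,v\rangle/2$ modulo squares. Then $O^+(\Gamma)$ consists of the elements with $\operatorname{sn}>0$. Let $O'$ be the kernel of $(\det,\operatorname{sn})$. For an indefinite rational space $V$ of dimension at least three, $O'(V)$ is dense in the restricted product of the groups $O'(V_p)$ (strong approximation, [18, 104:4]).

**(F4)** Write the vectors of $L=\Lambda\oplus U$ as $(x;a,b)$, with norm $2ab-|x|^2$, and put $w=(0;0,1)$. A *Weyl vector* of $L$ is a primitive isotropic vector $w'$, in the same cone as $w$, with $w'^\perp/w'\cong\Lambda$. The Weyl group $W$ of $L$ acts simply transitively on the Weyl vectors, and
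$$r_x=(x;1,\tfrac12|x|^2-1),\qquad x\in\Lambda,$$
is a system of simple roots. If a Niemeier lattice $N$ has Weyl vector $\rho$ and Coxeter number $h$, then $|\rho|^2=2h(h+1)$, and $(\rho;h,h+1)$ is a Weyl vector of $N\oplus U$. For $\Lambda$ we put $\rho=0$ and $h=0$. See [19, Chs. 26, 27] and [20].

**(F5)** Let $g$ be a diagram automorphism of finite order of a Coxeter group. Its fixed subgroup is generated by the longest elements $u_J$ of the finite parabolic subgroups associated with $g$-orbits $J$ of simple roots. This result goes back to Steinberg; see [21].

**(F6)** If $g\in Co_0$ has Frame shape $n^{24/n}$ with $n=2,3,4$, then $\Lambda^g$ has rank $24/n$ and discriminant group $\mathbb Z_n^{24/n}$ [13, Table 1, nos. 5, 22, 64]. Equivalently, $\Lambda^g=n(\Lambda^g)^*$. In particular, all its inner products are divisible by $n$.

## B Proofs of Results in §2

### B.1 Proof of Theorem 1

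We use the spinor norm method that underlies [16]. Let $i:\Gamma_G\to N$ be the embedding, and put $\alpha=i^{-1}c\,i:\Gamma_H\to\Gamma_{H'}$. Since $H$ and $H'$ act trivially on the complements of these lattices, it suffices to extend $\alpha$ to an element of $O^+(\Gamma)$.

Both $\Gamma$ and $N$ have rank 24 and determinant one. By (F2), $i$ extends to an isometry $\iota_p:\Gamma_p\to N_p$ for every prime $p$. Then $x_p=\iota_p^{-1}c\,\iota_p\in O(\Gamma_p)$ extends $\alpha$, and it has the same determinant and $p$-adic spinor norm as $c$.

By Witt's theorem, $\alpha$ also extends to some $s\in O(\Gamma\otimes\mathbb Q)$. The space $V=\Gamma^H\otimes\mathbb Q$ is indefinite of dimension at least five, so it represents every rational number. After composing $s$ with reflections in vectors of $V$, we may therefore assume that $\det s=\det c$ and $\operatorname{sn}s=\operatorname{sn}c$.

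Now $s^{-1}x_p$ fixes $\Gamma_H$ pointwise and lies in $O'(V_p)$. It preserves $\Gamma_p$ for almost all $p$. By (F3), there is $u\in O'(V)$ with $u\Gamma_p=s^{-1}x_p\Gamma_p$ for all $p$. Hence $su$ preserves every $\Gamma_p$ and belongs to $O(\Gamma)$. It extends $\alpha$. Finally, $\operatorname{sn}(su)=\operatorname{sn}c$ is positive because $N$ is negative definite. ∎

### B.2 Proof of Proposition 3

For $\Lambda$, take the non-singular involution of shape $1^{-8}2^{16}$ and apply (L2).

Otherwise, choose four mutually orthogonal simple roots $r_1,\dots,r_4$ of $N$, spanning a lattice $K$. The only non-zero class of even norm in $K^*/K$ is that of $\frac12\sum r_i$. This vector is not in $N$, since it would be a root with non-integral coefficients in the simple roots. So $K$ is primitive. It is the invariant lattice of the involution $-s_{r_1}s_{r_2}s_{r_3}s_{r_4}$, where $s_r$ is the reflection in $r$. By (L1), $K^\perp$ is the co-invariant lattice of a four-plane preserving involution of $\Gamma$.

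Suppose that $K^\perp$ embeds primitively into $N'$, with complement $K'$. Then $K'$ has rank four and discriminant group $\mathbb Z_2^4$. It is thus a positive definite unimodular lattice of rank four rescaled by $-2$, and so $K'\cong K$. An isometry of the discriminant form of $K$ permutes the four classes $r_i/2$, as these are the only ones of norm $-\frac12$ modulo 2. It therefore lifts to $O(K)$. By (F1), $N'\cong N$. ∎

### B.3 Neighbours of the Leech Lattice

As in [4], we work in the lattice of (F4). The lattice $N$ in the following lemma is a Kneser $p$-neighbour of $\Lambda$.

**Lemma 9.** *Let $\hat G\subset Co_0$ contain an element $g$ of shape $n^{24/n}$, where $n=3$ or $4$. Let $p\equiv-1\pmod n$ be prime, and suppose that some $x_0\in\Lambda^{\hat G}$ has $|x_0|^2=2pb_0$ with $p\nmid b_0$. Then $\Lambda_{\hat G}$ embeds primitively into a Niemeier lattice $N$ whose root system does not contain $A_p$ and whose Coxeter number satisfies*
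$$h\equiv2\pmod 3\quad\text{if }n=3,\qquad\qquad h\equiv2,3\pmod4\quad\text{if }n=4.$$

*Proof.* Congruences and units are taken modulo $n$. The units are $\pm1$, and the product of two non-units is zero.

*Step 1: a sign.* Call an isotropic vector $v=(x;a,b)\in L^g$ *admissible* if $\langle v,L^g\rangle=\mathbb Z$. By (F6), $2ab=|x|^2\equiv0$, so $a$ and $b$ are not both units. By (F6) and admissibility, they are not both non-units. Let $\sigma(v)=\pm1$ be the residue of the one that is a unit.

*Step 2: changing the splitting.* Let $e$ be admissible, and choose an isotropic $e^*\in L^g$ with $\langle e,e^*\rangle=1$. Then $L=N\oplus\langle e^*,e\rangle$ for a Niemeier lattice $N$. The lattice $N^g$ has the same rank and discriminant group as $\Lambda^g$, so $N^g=n(N^g)^*$.

Write an admissible vector as $v=\mu+\alpha e^*+\beta e$ with $\mu\in N^g$. As in Step 1, exactly one of $\alpha,\beta$ is a unit, and we call it $\sigma_e(v)$. We claim that
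$$\sigma(v)=\sigma(e)\,\sigma_e(v). \tag{B.1}$$

Let $(a,b)$ and $(a^*,b^*)$ be the $U$-coordinates of $e$ and $e^*$. Then $ab^*+a^*b\equiv1$. Suppose that $a$ is the unit; the other case is symmetric. Then $b$ is a non-unit, so $b^*$ is a unit and $a^*$ is a non-unit. It follows that $b^*\equiv a$. Since $\langle\mu,L^g\rangle\subseteq n\mathbb Z$, the $U$-coordinates of $\mu$ vanish modulo $n$. Those of $v$ are therefore $(\alpha a^*+\beta a,\ \alpha b^*+\beta b)$. If $\beta$ is the unit, the first is $\beta a$. If $\alpha$ is the unit, the second is $\alpha a$. This proves (B.1).

*Step 3: every $g$-fixed Weyl vector has $\sigma=1$.* By (F4), such a vector is $uw$ for a unique $u\in W$, and uniqueness implies that $u$ commutes with $g$. By (B.1), the map $u\mapsto\sigma(uw)$ is a homomorphism on the centralizer of $g$ in $W$. By (F5), it suffices to treat $u=u_J$, where $J$ is the orbit of some $r_x$.

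Since $\langle w,r\rangle=1$ for all $r\in J$, the vector $u_Jw-w$ is the sum of the positive roots generated by $J$. As $g$ is transitive on $J$, this sum equals $\kappa\sum_{r\in J}r$ for an integer $\kappa$, and $\kappa=1$ if the roots in $J$ are orthogonal. With $m=|J|$, the $U$-coordinates of $u_Jw$ are
$$\left(\kappa m,\ 1+\kappa m\left(\tfrac12|x|^2-1\right)\right).$$
If $m=1$, the first is 1. If $m=n$, the second is congruent to 1.

There remains the case $n=4$, $m=2$. Here $x\in\Lambda^{g^2}$, and $g^2$ has shape $2^{12}$. The projection of $\Lambda$ to $\Lambda^{g^2}\otimes\mathbb Q$ is $(\Lambda^{g^2})^*$, so (F6) gives $\Lambda^{g^2}=(1+g^2)\Lambda$. Writing $x=v+g^2v$, we find $\langle x,gx\rangle=4\langle v,gv\rangle\equiv0$. Hence
$$\langle r_x,r_{gx}\rangle=|x|^2+\langle x,gx\rangle-2$$
is even. Since $J$ is of finite type, it equals 0 or 1, and so it vanishes. Thus $\kappa=1$ and $|x|^2\equiv2$, and the coordinates are congruent to $(2,1)$. In all cases $\sigma(u_Jw)=1$.

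*Step 4: the neighbour.* Put $e=(x_0;p,b_0)$. Since $p$ and $b_0$ are coprime, $e$ is admissible and $e^*$ can be chosen in $L^{\hat G}$. The resulting lattice $N$ contains $\Lambda_{\hat G}$ primitively. As $N_g=\Lambda_g$ has no roots, $g$ fixes a Weyl vector $\rho$ of $N$. Apply Step 3 and (B.1) to $\rho+he^*+(h+1)e$. Since $\sigma(e)\equiv p\equiv-1$, the unique unit among $h$ and $h+1$ is $-1$. This is the stated congruence.

Finally, if a root $r\in N$ had $\langle r,w\rangle=kp$, then $r-ke$ would be a root orthogonal to $w$, which is impossible. So $\langle\,\cdot\,,w\rangle$ is non-zero modulo $p$ on every root of $N$. In a subsystem $A_p$, the $p+1$ partial sums of the simple roots differ pairwise by roots, and they would have to take distinct values modulo $p$. Hence there is no such subsystem. ∎

### B.4 Proof of Theorem 4

Embed $\Gamma_G$ into $\Lambda$ and put $K=\Lambda^{\hat G}$. In cases (a) and (b), put $n=3$ and $n=4$ respectively. Since $K$ is dense in $K_p$, Lemma 9 applies to a prime $p\equiv-1\pmod n$ as soon as $K_p$ contains a vector with $|x|^2\in2p\mathbb Z_p^\times$.

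Choose such a prime not dividing $2\det K$. Then $K_p$ is unimodular of rank at least four, so it contains a hyperbolic plane and the lemma applies. We obtain a lattice $N$ with $G\subseteq G_N$. By the congruence on $h$, it lies in the right column of Table 1.

**(a)** We have $h\in\{2,5,14\}$. The $G$-fixed Weyl vector of $N$ has $|\rho|^2\in\{12,60,420\}$, which is 4 modulo 8. By (F1), $K_2\cong(N^G)_2$. Thus Lemma 9 applies with $p=2$. It gives a Niemeier lattice that has roots but no subsystem $A_2$, namely $A_1^{24}$.

**(b)** We are done unless $N=A_6^4$ or $D_6^4$. In these cases $|G_N|=24$. The dual of $N^G$ is the image of $N$ under averaging over $G$, so 24 annihilates the discriminant group of $N^G$, and hence that of $K$. Therefore $K_3=A\oplus B(3)$ with $A$ and $B$ unimodular. If $B\neq0$, then $B(3)$ represents three times a unit. If $B=0$, then $A$ contains a hyperbolic plane. Either way Lemma 9 applies with $p=3$. It gives a Niemeier lattice that has roots but no subsystem $A_3$, namely $A_1^{24}$ or $A_2^{12}$.

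**(c)** An element $g$ of shape $4^28^2$ has invariant rank four, so $\Gamma_G=\Gamma_g$. This shape occurs among the diagram automorphisms of both $A_2^{12}$ and $E_6^4$. Their co-invariant lattices have no roots, so they are isometric to $\Gamma_g$ by (L1) and (L3).

**Exclusivity.** In case (c), $G\subseteq G_{E_6^4}\cong GL_2(3)$. By Table 1, this group has no element of shape $3^8$ or $4^6$. It has no element of order greater than eight either, which excludes (2.1).

Suppose that (a) and (b) both held, and let $g$ have shape $4^6$. By (F6), $\Lambda^g/3\Lambda^g$ is a non-degenerate six-dimensional space over $\mathbb F_3$. Its subspace $K/3K$ has dimension at least four, and it is totally isotropic by (F6) applied to $3^8$. This is impossible.

Finally, suppose that in case (a) or (b) some $g\in G$ has a shape in (2.1). Then $K=\Lambda^g$ has rank four, and by (F6) its determinant is divisible by $3^4$ or $4^4$. On the other hand, $g$ acts trivially on the discriminant group, so $(1-g)\Lambda_g^*\subseteq\Lambda_g$. Hence $\det K$ divides
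$$\det(1-g|_{\Lambda_g})=\prod_aa^{k_a}\in\{11^2,14^2,15^2,20^2,24^2\},$$
a contradiction. ∎

## C Proofs of Results in §3

### C.1 Proof of Lemma 6

The first step is the familiar determination of a parafermion correlator from its singularities [23]. Let $\psi$ be a $g$-twisted field of weight $(\Delta,0)$ and unit norm, with $0<\Delta<\frac15$. Since $\Delta<\frac14$, it is a Virasoro primary and an $su(2)_1$ vacuum. In particular it is bosonic.

Carrying $\psi$ around $\psi$ produces the phase $e^{4\pi i\Delta}$. The product $\psi(\zeta)\psi(0)$ thus involves powers $\zeta^{2\Delta+m}$ with $m\in\mathbb Z$, multiplying fields of weight $4\Delta+m$. Unitarity forces $m\ge0$. We also have
$$\psi(\zeta)\psi^\dagger(0)=\zeta^{-2\Delta}\left(1+\zeta\,j(0)+O(\zeta^2)\right),$$
where $j$ is an untwisted, $g$-invariant current that commutes with $su(2)_1$.

Let $C(\zeta)=\langle\psi|\psi(\zeta)\psi^\dagger(1)|\psi\rangle$. By the two expansions, $\zeta^{-2\Delta}(\zeta-1)^{2\Delta}C(\zeta)$ is entire and equals 1 at $\zeta=1$. It is bounded, since $\zeta\to\infty$ is again a $\psi\psi^\dagger$ channel. Hence
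$$C(\zeta)=\zeta^{2\Delta}(\zeta-1)^{-2\Delta}.$$
Expanding at $\zeta=1$ gives $\langle\psi|j_0|\psi\rangle=2\Delta$.

For any $g$-invariant current $u$, the three-point function $\langle u\psi\psi^\dagger\rangle$ shows that the coefficient of $\langle uj\rangle$ is $\langle\psi|u_0|\psi\rangle$. This is real for hermitian $u$, so $j$ is hermitian. Taking $u=j$ shows that $j$ has level $2\Delta$. The Sugawara bound now reads
$$\Delta\ \ge\ \frac{\langle\psi|j_0^2|\psi\rangle}{4\Delta}\ \ge\ \frac{\langle\psi|j_0|\psi\rangle^2}{4\Delta}=\Delta .$$
Equality means that $\psi$ is a pure vertex operator of charge $2\Delta$ for the free boson defined by $j$.

Decompose a supercurrent into $j_0$-eigencomponents. A component of charge $m$ has monodromy $e^{2\pi im}$ around $\psi$. It is $g$-invariant, so $m\in\mathbb Z$. It belongs to an $su(2)$ doublet, so the Sugawara bound gives
$$\frac32\ge\frac14+\frac{m^2}{4\Delta},\qquad\text{that is,}\qquad m^2\le5\Delta<1 .$$
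Thus $j_0$ annihilates all supercurrents. So does $j_1$, since there are no fields of weight $(\frac12,0)$. Then $j$ commutes with the supercurrents, and hence with the stress tensor. This contradicts $L_0j=j\neq0$.

For the second claim, let $0\le\Delta<\frac14$. Spectral flow maps the RR states contributing to $q^\Delta y$ to NS-NS states of left weight $\Delta$ that are right-moving chiral primaries. Therefore
$$[q^\Delta y]\ \mathcal Z_g|S=2\,n_g(\Delta,0)-n_g(\Delta,\tfrac12), \tag{C.1}$$
where $n_g(\Delta,0)$ counts twisted states and $n_g(\Delta,\frac12)$ counts twisted right-moving doublets of the indicated weights. The first term vanishes for $0<\Delta<\frac15$. ∎

### C.2 Expansions at the Cusps

The use of twisted ground states to fix constant terms is due to [9].

**Lemma 10.** *Let $\gamma$ have lower row $(c,d)$, with $g^c\neq1$ and $\nu(g^c)>0$. Then the coefficient of $q^0y$ vanishes in both $\mathcal Z_g|\gamma$ and $\phi^\Lambda_{g,\pm}|\gamma$.*

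*Proof.* As in (C.1), only states of weight $(0,0)$ or $(0,\frac12)$ in $\mathcal H_{g^c}$ can contribute to $\mathcal Z_g|\gamma$. A field of the first kind is independent of its position, so it cannot implement a non-trivial twist. A field of the second kind implies level matching and survives in the orbifold by $g^c$. By (A4), this forces $\nu(g^c)=0$.

For the Conway functions, let the eigenvalues of $g$ be $1,1,1,1$ and $e^{\pm2\pi i\xi_k}$ with $k=1,\dots,10$. The formula of [8] can be written as
$$\phi^\Lambda_{g,\pm}=\frac1{2\eta(\tau)^{12}}\sum_{i=1}^4\epsilon_i\,\theta_i(\tau,z)^2\prod_{k=1}^{10}\theta_i(\tau,\xi_k). \tag{C.2}$$
Here the $\epsilon_i$ are signs, $\epsilon_3=-\epsilon_4=1$, and the two functions differ in $\epsilon_1$.

Let $s_k$ be the distance from $c\xi_k$ to the nearest integer. The action of $\gamma$ permutes the four types of theta function. In a resulting term of type $\theta_3$ or $\theta_4$, the coefficient of $y$ has $q$-order at least $\frac12\sum s_k^2$. In a term of type $\theta_1$ or $\theta_2$, it has order at least
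$$\tfrac12\sum_k\left(\tfrac12-s_k\right)^2-\tfrac14=\nu(g^c). \tag{C.3}$$
The equality follows from $\sum_{j=0}^{a-1}B_2(j/a)=1/(6a)$, where $B_2(x)=(x-\frac12)^2-\frac1{12}$. Both orders are positive. ∎

We need more terms at the cusp 0. Put $\eta_g(\tau)=\prod_a\eta(a\tau)^{k_a}$ and $r=\sum_ak_a$. Suppose that $M\ge8$ and that the shape is *balanced*, meaning $k_a=k_{M/a}$. Then $\nu(g)=1/M$. By (C.3) with $c=1$ and the triangle inequality,
$$\tfrac12\sum s_k^2\ \ge\ \tfrac18\left(\sqrt{10}-\sqrt3\right)^2>\tfrac14 .$$
So below order $q^{1/4}$, only the terms $i=4$ and $i=1$ of (C.2) contribute to the coefficient of $y$ in the $S$-transform. These terms are
$$-\frac12\,\frac{\theta_4(\tau,z)^2}{\theta_4(\tau,0)^2}\,\frac{\eta_g(\tau/2)}{\eta_g(\tau)}\qquad\text{and}\qquad\pm\,\delta_{r,4}\,\frac M2\,\eta_g(\tau)\,\frac{\theta_1(\tau,z)^2}{\eta(\tau)^6}.$$
Using $\eta_g(-1/\tau)=(-i\tau)^{r/2}M^{-r/4}\eta_g(\tau/M)$, we obtain, up to the labelling of the two signs,
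$$[y]\ \phi^\Lambda_{g,\pm}|S=-2^{r/2-3}\,\frac{\eta_g(2\tau/M)}{\eta_g(\tau/M)}\ \pm\ \frac{\delta_{r,4}}2\,\eta_g(\tau/M)+O(q^{1/4}). \tag{C.4}$$
The four complex shapes are balanced, and (C.4) shows that their Conway functions have $\chi=+1$.

### C.3 Proof of Proposition 7

For 29 Frame shapes, the claim is verified in explicit models in [1, Table 4]. For $3^8$, for $4^6$, and for all negative symmetries, it is derived from modularity in [1, §4.4]. We may thus assume that $g$ is not negative and has one of the eleven shapes in Table 2. Then $\mathcal Z_g$ has modular group $\Gamma_0(o(g))$ and the same multiplier as $\phi^\Lambda_{g,\pm}$.

| Frame shape | $M$ | genus of $X_0(M)$ | cusps with $\nu(g^c)=0$ | $(1+\lambda)/M$ |
|---|---|---|---|---|
| $1^211^2$ | 11 | 1 | none | 2/11 |
| $1^12^17^114^1$ | 14 | 1 | none | 1/7 |
| $1^13^15^115^1$ | 15 | 1 | none | 2/15 |
| $2^210^2$ | 20 | 1 | none | 3/20 |
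| $2^14^16^112^1$ | 24 | 1 | none | 1/8 |
| $4^28^2$ | 32 | 1 | none | 5/32 |
| $6^4$ | 36 | 1 | none | 7/36 |
| $2^44^{-4}8^4$ | 16 | 0 | 1/4, 3/4 | 3/16 |
| $1^22^{-2}3^24^26^{-2}12^2$ | 12 | 0 | 1/2, 1/6 | 1/6 |
| $1^42^{-2}4^{-2}8^4$ | 8 | 0 | 1/2, 1/4 | 1/4 |
| $1^82^{-8}4^8$ | 4 | 0 | 1/2 | not needed |

*Table 2. The remaining Frame shapes. The fourth column follows from $24\,\nu(g^c)=\sum_ak_a\gcd(a,c)^2/a$. At all other cusps, $\nu(g^c)>0$.*

Let $\phi_{-2,1}=y-2+y^{-1}+O(q)$ and $\phi_{0,1}=y+10+y^{-1}+O(q)$ be the standard weak Jacobi forms of index one. The functions $\mathcal Z_g$ and $\phi^\Lambda_{g,+}$ have the same $q^0$ term. Hence
$$\mathcal Z_g-\phi^\Lambda_{g,+}=f\,\phi_{-2,1},\qquad f\in M_2(\Gamma_0(M)),$$
and $f$ vanishes at the cusps with $g^c=1$. By Lemma 10, it vanishes at every cusp not listed in Table 2.

The differential $f\,d\tau$ on $X_0(M)$ therefore has at most simple poles at the listed cusps, and no other poles. In the last row this forces $f=0$. In the other ten rows, such differentials form a one-dimensional space. The same conditions hold for the non-zero difference of the two Conway functions, so $\mathcal Z_g$ lies on the line through them.

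These ten shapes are balanced with $r=4$. In each, $\lambda$ is the smallest $a$ with $k_a\ne0$, and $k_\lambda>0$. With $x=q^{1/M}$ we have
$$\eta_g(\tau/M)=x-k_\lambda x^{1+\lambda}+\cdots,\qquad\frac{\eta_g(2\tau/M)}{\eta_g(\tau/M)}=x+k_\lambda x^{1+\lambda}+\cdots.$$
By (C.4), we can name the two Conway functions $\phi_0$ and $\phi_1$, so that the coefficients of $(xy,\ x^{1+\lambda}y)$ in their $S$-transforms are $(0,-k_\lambda)$ and $(-1,0)$ respectively. Write $\mathcal Z_g=(1-t)\phi_0+t\phi_1$. Its two coefficients are
$$-t\qquad\text{and}\qquad-k_\lambda(1-t).$$
Since $1/M<\frac15$, Lemma 6 and (C.1) show that $t=n_g(\frac1M,\frac12)$ is a non-negative integer. In the first nine rows we also have $(1+\lambda)/M<\frac15$, so Lemma 6 gives $t\le1$.

It remains to show that $t\le1$ for $1^42^{-2}4^{-2}8^4$. In terms of the Eisenstein series $E_2=1-24q-\cdots$, we can write
$$\mathcal Z_g=\tfrac13\phi_{0,1}+\phi_{-2,1}\sum_{d|8}\alpha_d\,d\,E_2(d\tau),\qquad\sum_{d|8}\alpha_d=0 .$$
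The coefficient of $q^{1/8}y$ in the $S$-transform is $-3\alpha_8$, so $t=3\alpha_8$. The coefficient of $q^0y$ at the cusp $1/c$ is
$$a_c=\tfrac13+\sum_{d|8}\alpha_d\,\frac{\gcd(c,d)^2}{d}.$$
The conditions $a_8=2$ and $a_1=0$ give
$$\alpha_1=-\tfrac13-\alpha_8,\qquad\alpha_2=-\tfrac13+\tfrac72\alpha_8,\qquad\alpha_4=\tfrac23-\tfrac72\alpha_8,$$
and hence $a_2=3\alpha_8=t$.

Up to a phase, $a_2$ is the trace of $g$ on the doublets of weight $(0,\frac12)$ in $\mathcal H_{g^2}$. The conjugate sector $\mathcal H_{g^6}$ contains equally many doublets, and all of them survive in the orbifold by $g^2$. By (A4), there is at most one in each sector. Therefore $|t|\le1$. In every case $t\in\{0,1\}$, as claimed. ∎
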